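\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,sort&compress]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\one}{\boldsymbol{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Negative Association Does Not Imply Concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pemantle and Peres (2014) recorded a conjecture of Mossel: a $1$-Lipschitz function of $n$ negatively associated bits should have Gaussian tails at scale $\sqrt n$, as it does for independent bits. They proved this for strong Rayleigh measures, and Garbe and Vondr\'ak (2018) proved it under negative regression. We show that the conjecture is false, and that the variance can have the largest possible order, $n^2$. We construct exponentially many measures on $\{0,1\}^n$ that agree on all moments up to order $\Omega(n)$, that are concentrated on sets at mutual distance $\Omega(n)$, and all of whose mixtures are negatively associated. As a consequence, one Lipschitz function can be given any prescribed law on a range of linear length, up to an exponentially small error. The construction bears a resemblance to the moment-matched Bernoulli processes of Blanchard, Cohen and Kontorovich (2024).
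\end{abstract}

\section{Introduction}

\citet{PemantleP14} stated the following conjecture, which they attribute to E.~Mossel. A random vector $X=(X_1,\ldots,X_n)$ is \emph{negatively associated} (NA) if
\[
\Cov\bigl(f(X_A),g(X_B)\bigr)\le 0
\]
for all disjoint $A,B\subset[n]$ and all increasing functions $f,g$ \citep{JoagDevP83}. Suppose that $X\in\{0,1\}^n$ is NA and that $h:\{0,1\}^n\to\R$ is $1$-Lipschitz in the Hamming metric. The conjecture asserts that, with universal constants $c_1,c_2>0$,
\begin{equation}\label{eq:conj}
\P\bigl(|h(X)-\E h(X)|\ge t\bigr)\le c_1\exp(-c_2t^2/n),\qquad t>0.
\end{equation}

For independent bits, \eqref{eq:conj} is the bounded differences inequality \citep{McDiarmid89}. Negative association is a standard substitute for independence in the analysis of random allocations, sampling without replacement and randomized rounding. The main reason is that sums of NA variables obey the same Chernoff--Hoeffding bounds as independent ones \citep{DubhashiR98}, and more generally the same bounds on convex functionals \citep{Shao00}. The conjecture asks whether this extends from sums to all Lipschitz functions.

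Earlier progress has required other forms of negative dependence. \citet{PemantleP14} proved \eqref{eq:conj} for the strong Rayleigh measures of \citet{BorceaBL09}, which include determinantal measures and uniform spanning trees. \citet{HermonS23} obtained modified logarithmic Sobolev inequalities for this class, and \citet{AdamczakP23} obtained further concentration bounds. \citet{GarbeV18} proved \eqref{eq:conj} under negative regression. All of these arguments use hypotheses on the conditional laws of $X$ given the values of some coordinates, whereas negative association is not preserved by such conditioning. To our knowledge the conjecture has remained open, and no NA example with $\Var h(X)/n$ unbounded was known.

A related construction appears in the work of \citet{BlanchardCK24} on suprema of correlated binomial processes. They showed that negative correlation forces the expected maximal deviation of the coordinates to behave as in the independent case. They also built two Bernoulli processes whose moments agree up to order three but whose suprema behave in opposite ways. The difference between the two is hidden behind random switches. Some switches are shared by a group of coordinates, and their strength is tuned against that of other switches until the covariances match. Our construction also has shared switches, which hide a label from linearly many coordinates, and we tune the switches so as to control the covariances of all increasing functions.

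\paragraph{Our contributions.}
We disprove Mossel's conjecture. Theorem~\ref{thm:main} gives exponentially many well-separated measures, every mixture of which is NA. It follows that negative association places essentially no restriction on the law of a Lipschitz function over a range of linear length (Corollary~\ref{cor:any}). Concentration fails even for increasing functions and for suprema of linear forms, and local Markov chains with an NA stationary law can mix exponentially slowly (Corollary~\ref{cor:var}). Two steps of the proof may be useful elsewhere: a balls-and-urns inequality that allows a random number of balls (Proposition~\ref{prop:batch}), and a way of absorbing a non-monotone shared switch into an NA vector (Lemma~\ref{lem:switch}).

\paragraph{Notation.}
We write $[n]=\{1,\ldots,n\}$ and use $\dist$ for Hamming distance, between points or between sets. ``Increasing'' means coordinatewise non-decreasing. For $J\subset[m]$, the vector $\one_J\in\F_2^m$ is the indicator of $J$, and the \emph{weight} of a vector is the size of its support. For a function $H$ on $\{0,\ldots,R\}$ we put
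\[
\osc H:=H(R)-H(0),
\]
and $qH$ denotes the mean of $H$ under a law $q$. Balls are always thrown independently and uniformly into a specified set of urns, and the \emph{occupancy vector} lists the number of balls in each urn.

We use two closure properties from \citet[Properties P$_6$ and P$_7$]{JoagDevP83}: increasing functions of disjoint subsets of an NA vector are NA, and a union of independent NA vectors is NA. We also make repeated use of the law of total covariance,
\begin{equation}\label{eq:total}
\Cov(f,g)=\E\Cov(f,g\mid Z)+\Cov\bigl(\E[f\mid Z],\E[g\mid Z]\bigr).
\end{equation}

\section{Main results}\label{sec:main}

Our main theorem says that an NA measure can consist of many distant clusters, carrying arbitrary weights.

\begin{theorem}[Separated measures with NA mixtures]\label{thm:main}
There is a universal constant $\gamma>0$ with the following property. For all sufficiently large $n$ there are an index set $\Scal$ with $|\Scal|\ge e^{\gamma n}$, probability measures $(\mu_s)_{s\in\Scal}$ on $\{0,1\}^n$, and sets $E_s\subset\{0,1\}^n$, such that:
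\begin{enumerate}
\item[(a)] every mixture of the measures $\mu_s$ is negatively associated;
\item[(b)] the measures $\mu_s$ have the same marginal on each set of at most $\gamma n$ coordinates;
\item[(c)] $\mu_s(E_s)\ge1-e^{-\gamma n}$ for all $s$, and $\dist(E_s,E_{s'})\ge\gamma n$ for all $s\ne s'$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof}. The constant $\gamma$ that it produces is extremely small, and we have not tried to improve it. The next two corollaries, proved in Section~\ref{sec:cor}, hold for the same $\gamma$ and all sufficiently large $n$.

\begin{corollary}[Any law can occur]\label{cor:any}
There is a $1$-Lipschitz function $h:\{0,1\}^n\to\R$ such that, for every law $\nu$ on $\{0,1,\ldots,\lfloor\gamma n\rfloor\}$, there is an NA vector $X\in\{0,1\}^n$ for which the law of $h(X)$ is within $e^{-\gamma n}$ of $\nu$ in total variation.
\end{corollary}

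Taking $\nu$ uniform on the two endpoints contradicts \eqref{eq:conj}. It also contradicts every weaker bound that would give $h(X)-\E h(X)=o(n)$ in probability. Restricting the function does not rescue the conjecture in the two most natural cases.

\begin{corollary}\label{cor:var}
There are an NA vector $X\in\{0,1\}^n$, with law $\mu$, and a set $E$ with $1/3\le\mu(E)\le2/3$, for which the following hold.
\begin{enumerate}
\item[(a)] The supremum $Z=\max_{x\in E}\langle 2x-\one,\,2X-\one\rangle$ has $\Var Z\ge\gamma^2n^2/2$.
\item[(b)] Some increasing $1$-Lipschitz function $h$ has $\Var h(X)\ge\gamma^2n^2/40$.
\item[(c)] Consider any Markov chain with stationary law $\mu$ that changes fewer than $\gamma n$ coordinates per step. Started from $\mu(\cdot\mid E)$, it leaves $E$ within $t$ steps with probability at most $3te^{-\gamma n}$.
\end{enumerate}
\end{corollary}

In (a), $Z/(2\sqrt n)$ is a convex function of $X$ that is $1$-Lipschitz in the Euclidean norm, and its variance is of order $n$. Thus the convex concentration inequality of \citet{Talagrand95}, which gives bounded variance for independent bits, also fails under negative association.

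We now explain the construction. Any counterexample must get around the following constraint, a case of the covariance inequality of \citet{Newman84}. Let $h_A,h_B$ be $1$-Lipschitz functions of disjoint sets $A,B$ of NA bits, and let $\Sigma_A,\Sigma_B$ be the sums of those bits. Since $\Sigma_A\pm h_A$ and $\Sigma_B\pm h_B$ are increasing,
\[
\Cov(h_A,h_B)\le-\Cov(\Sigma_A,\Sigma_B)\le n/8.
\]
So the label $s$ must be robustly readable from all the coordinates together, but never from two disjoint sets of them. We arrange that, in every bipartition, one side is exactly independent of the label. To do so we encode $s$ as a uniformly random word $z$ in the coset $s+\Ccal$ of a suitable linear code. Call $V\subset[m]$ \emph{free} for $\Ccal\subset\F_2^m$ if every vector in $\F_2^V$ is the restriction of a word of $\Ccal$.

\begin{proposition}[A code with local generators]\label{prop:code}
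For all sufficiently large $m$ there are nonempty sets $J_1,\ldots,J_M\subset[m]$, with $M\le m$ and $|J_a|\le201$, such that the span $\Ccal$ of $\one_{J_1},\ldots,\one_{J_M}$ has the following properties.
\begin{enumerate}
\item[(a)] Every set of size at most $m/3$ is free. For every $V\subset[m]$, at least one of $V$ and $[m]\setminus V$ is free.
\item[(b)] There is $\Scal\subset\F_2^m$ with $|\Scal|\ge2^{m/100}$ such that the cosets $s+\Ccal$, $s\in\Scal$, are at pairwise distance more than $m/1000$.
\end{enumerate}
\end{proposition}

The proof, in Section~\ref{sec:code}, is a variant of the random construction of \citet{Gallager62}. Hiding a message in a random coset goes back to wiretap coding \citep{OzarowW84}. Property (a) comes from the dual code being intersecting in the sense of \citet{CohenL85}, and we use it in the way that the cleaning lemma of \citet{BravyiT09} is used for quantum codes.

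The word $z=s+\sum_ay_a\one_{J_a}$ is generated by independent switches $y_a$, each shared by boundedly many positions. These switches create dependence of both signs. We therefore store each $z_b$ in the \emph{parity} of the number of balls in a block of urns, where an increasing function can barely detect it. Next to each $y_a$ we place a second switch, which favors one block of $J_a$ over the others. It creates a negative covariance larger than anything $y_a$ can create. What remains is to handle bipartitions that cut through a block. It is classical that the occupancy vector of a fixed number of balls is NA \citep{JoagDevP83,DubhashiR98}. We need a quantitative version in which the number of balls is random, and may strongly prefer one parity.

\begin{proposition}[A random number of balls]\label{prop:batch}
For every integer $R\ge1$ and every $\eta>0$ there is $N_0$ such that the following holds for all $N\ge N_0$. Let $T$ take values in $\{0,\ldots,R\}$, each with probability at least $\eta$, and put $\beta=\min\{\P(T=0),\P(T=R)\}$. Throw $N+T$ balls into any finite set of urns, and let $Y$ be the occupancy vector. If $f,g$ are increasing functions of disjoint sets of urns, then
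\begin{equation}\label{eq:batch}
\Cov\bigl(f(Y),g(Y)\bigr)\le-\beta^2\,\osc F\,\osc G,
\end{equation}
where $F(t)=\E[f(Y)\mid T=t]$ and $G(t)=\E[g(Y)\mid T=t]$. In particular, $Y$ is NA.
\end{proposition}

The proof is in Section~\ref{sec:batch}. It will matter that $\beta$, unlike $\eta$, need not shrink as $R$ grows.

\paragraph{Open problem.}
The number of ones in our examples is random. Does \eqref{eq:conj} hold for NA measures under which $\sum_iX_i$ is constant?

\paragraph{Open problem.}
What is the value of $\limsup_{n\to\infty}n^{-2}\sup\Var h(X)$, where the supremum is over NA vectors $X\in\{0,1\}^n$ and $1$-Lipschitz functions $h$? Corollary~\ref{cor:var} shows only that it is positive.

\section{Proof of Proposition~\ref{prop:batch} (A random number of balls)}\label{sec:batch}

\paragraph{Notation.}
In this section, $C_R$ and $c_R$ denote positive constants that depend only on $R$, and $N$ is large in terms of $R$. We may assume that the sets $A,B$ on which $f,g$ depend partition the urns. We may also assume that both are nonempty, since otherwise both sides of \eqref{eq:batch} vanish. Let $\theta\in(0,1)$ be the fraction of urns in $A$. Consider a sequence of $N+R$ balls independent of $T$, and let $U_t$ and $V_t$ count those among the first $N+t$ that land in $A$ and in $B$.

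\paragraph{Reduction to thresholds.}
Given $(U_T,V_T)$, the occupancy vectors of $A$ and $B$ are independent. The conditional mean of $f$ is an increasing function of $U_T$, and that of $g$ is an increasing function of $V_T$. Replacing $f$ and $g$ by these conditional means changes neither side of \eqref{eq:batch}. Both sides are bilinear in $(f,g)$ and are unaffected by adding constants. It is therefore enough to treat
\[
f=\one[U_T\ge j],\qquad g=\one[V_T\ge k],\qquad j,k\ge1.
\]
Then $F(t)=\P(U_t\ge j)$ and $G(t)=\P(V_t\ge k)$. By symmetry we assume $j\le k$.

\paragraph{Case 1: $j+k>N+R$.}
Here $fg=0$, so
\[
\Cov(f,g)=-\E f\,\E g\le-\beta^2F(R)G(R)\le-\beta^2\osc F\osc G.
\]

\paragraph{Case 2: $j+k\le N+1$.}
Here $(1-f)(1-g)=0$, so
\[
\Cov(f,g)=-\E[1-f]\,\E[1-g]\le-\beta^2(1-F(0))(1-G(0))\le-\beta^2\osc F\osc G.
\]

\paragraph{Case 3: $N+2\le j+k\le N+R$.}
Put $r=j+k-1$ and write $r=N+t^*$, so that $0<t^*<R$. Let $\pi_u=\P(U_{t^*}=u)$ and $\alpha=\P(U_{t^*}\ge j)$. Given $T$, the function $f$ is increasing and $g$ is decreasing in $U_T$, so their conditional covariance is nonpositive. Given $T=t^*$ we have $g=1-f$, and the conditional covariance equals $-\alpha(1-\alpha)$. By \eqref{eq:total},
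\[
\Cov(f,g)\le-\eta\,\alpha(1-\alpha)+\tfrac14\osc F\osc G.
\]
Since $\beta^2+\frac14\le1$, the proposition follows, for $N$ large in terms of $R$ and $\eta$, once we prove
\begin{equation}\label{eq:claim}
\osc F\osc G\le C_RN^{-1/2}\,\alpha(1-\alpha).
\end{equation}

We first bound the two oscillations. For $1\le t\le R$,
\begin{align*}
F(t)-F(t-1)&=\theta\,\P(U_{t-1}=j-1)=\frac{j}{N+t}\,\P(U_t=j),\\
G(t)-G(t-1)&\le\P(V_t=k)=\P(U_t=j-1+t-t^*).
\end{align*}
Moreover, for $0\le t\le R$ and $0\le u\le j+R$,
\[
\P(U_t=u)\le3^R\sum_{i=0}^R\pi_{u+i}.
\]
For $t\le t^*$ this holds because $U_t\le U_{t^*}\le U_t+R$. For $t>t^*$, note that $u\le(r+1)/2+R\le2r/3$. Hence, given $U_t=u$, the last $t-t^*$ of the first $N+t$ balls all lie in $B$ with probability at least $(1-u/r)^R\ge3^{-R}$, and in that event $U_{t^*}=u$. Combining these estimates, we find integers $u\in[j,j+R]$ and $u'\in[j-R,j+2R]$, with $u'\ge0$, such that
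\begin{equation}\label{eq:oscbound}
\osc F\osc G\le C_R\,\frac jN\,\pi_u\pi_{u'}.
\end{equation}

We next bound $\alpha(1-\alpha)=\sum_{v<j\le v'}\pi_v\pi_{v'}$ from below. Let $\ell_0=\max\{0,u'-j+1\}$, so that $\ell_0\le\min\{u',2R+1\}$. For every $\ell$ with $\ell_0\le\ell\le\min\{u',r-u\}$, the pair $(v,v')=(u'-\ell,u+\ell)$ occurs in this sum. The powers of $\theta$ and $1-\theta$ cancel in the ratio
\[
\rho_\ell:=\frac{\pi_{u'-\ell}\,\pi_{u+\ell}}{\pi_{u'}\,\pi_u}
=\prod_{i=0}^{\ell-1}\frac{u'-i}{u+1+i}\cdot\frac{r-u-i}{r-u'+1+i}.
\]

If $\sqrt j<20R$, we use $\ell=\ell_0$ only. The product has at most $2R+1$ terms. In each, the first fraction is at least $1/(j+3R+1)$, and the second is at least $1/2$ for large $N$. Thus $\rho_{\ell_0}\ge c_R$.

If $\sqrt j\ge20R$, we use all integers $\ell\in[\ell_0,2\sqrt j]$. There are at least $\sqrt j$ of them, and all are admissible because $r\ge2j-1$. In each fraction, the denominator exceeds the numerator by at most $u-u'+1+2i\le5\sqrt j$. Each denominator is at least $j/2$, because $u\ge j$ and $r-u'+1\ge k-2R$. Hence
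\[
\rho_\ell\ge(1-10/\sqrt j)^{4\sqrt j}\ge4^{-40}.
\]

In both situations $\alpha(1-\alpha)\ge c_R\sqrt j\,\pi_u\pi_{u'}$. Together with \eqref{eq:oscbound} and $j\le N$, this gives \eqref{eq:claim}. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:code} (A code with local generators)}\label{sec:code}

We use the standard bound $2^{H(x)m}$ on the number of vectors of weight at most $xm$, where $x\le1/2$ and $H$ is the binary entropy.

\paragraph{Choosing the generators.}
Draw $\lfloor0.95m\rfloor$ independent vectors in $\F_2^m$, each the sum of $201$ independent uniformly chosen unit vectors. Each has odd weight, at most $201$. A fixed vector of weight $xm$ is orthogonal to one of them with probability $(1+(1-2x)^{201})/2$. This is at most $0.51$ when $x\in[0.01,\frac13]\cup[\frac23,1]$. At most $2\cdot2^{H(1/3)m}\le2\cdot1.89^m$ vectors have relative weight in this set, and $1.89\cdot0.51^{0.95}<1$. By the union bound, for large $m$ we can fix the draws so that their orthogonal complement $\mathcal D$ contains none of these vectors.

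Call a word of $\mathcal D$ \emph{light} if its weight is below $0.01m$. A sum of two light words has weight below $0.02m$, so it must be light. The light words therefore form a subspace. Let $Q$ be the union of their supports. A uniformly random light word has expected weight $|Q|/2$, so $|Q|<0.02m$.

Let $J_1,\ldots,J_M$ be the supports of the drawn vectors together with the singletons $\{i\}$, $i\in Q$. Then $M\le0.97m$. The words of $\Ccal^\perp$ lie in $\mathcal D$ and vanish on $Q$, so every nonzero word of $\Ccal^\perp$ has weight strictly between $m/3$ and $2m/3$.

\paragraph{Free sets.}
By linear duality, $V$ is free if and only if no nonzero word of $\Ccal^\perp$ is supported in $V$. This holds when $|V|\le m/3$. If neither $V$ nor its complement were free, $\Ccal^\perp$ would contain two nonzero words with disjoint supports. Their sum would have weight above $2m/3$, which is impossible. This proves (a).

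\paragraph{Separated cosets.}
Since $H(0.001)<0.012$, at most $2^{0.97m}\cdot2^{0.012m}=2^{0.982m}$ vectors lie within distance $m/1000$ of a given coset. Choosing representatives greedily gives at least $2^{0.018m}$ cosets at pairwise distance more than $m/1000$. This proves (b). \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:main} (Separated measures with NA mixtures)}\label{sec:proof}

\paragraph{Parameters.}
We fix the following universal constants, in this order. Let $w=201$ and $p=10^{-8}$. Let $R$ be an odd integer with
\begin{equation}\label{eq:R}
R-1\ge32\,w\,p^{-w-2}.
\end{equation}
Let $N$ be an even integer for which Proposition~\ref{prop:batch} holds with this $R$ and $\eta=p/R$. Finally, let $L\ge(N+R)^2/p^3$ be an integer. A \emph{block} is a set of $L$ urns.

\paragraph{Batches.}
For $\sigma\in\F_2$ and $|\tau|\le p/2$, define a law on $\{0,\ldots,R\}$ by
\[
q_{\sigma,\tau}(0)=p-\tau,\qquad q_{\sigma,\tau}(R)=p+\tau,\qquad
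q_{\sigma,\tau}(t)=\frac{1-2p}{R-1}\Bigl(1+(1-2p)(-1)^{t+\sigma}\Bigr),\quad0<t<R.
\]
The total mass is $1$ because $R-1$ is even. Directly from the definition, both endpoints have mass at least $p/2$, every point has mass at least $p/R$, and the values of parity different from $\sigma$ have total mass at most $3p$. Also, pointwise,
\begin{equation}\label{eq:compare}
q_{\sigma+1,\tau}\le p^{-1}q_{\sigma,\tau},\qquad\tfrac12q_{\sigma,0}\le q_{\sigma,\tau}\le2q_{\sigma,0}.
\end{equation}
For every increasing $H$ on $\{0,\ldots,R\}$,
\begin{equation}\label{eq:effects}
q_{\sigma,\tau}H=q_{\sigma,0}H+\tau\osc H,\qquad
|q_{0,\tau}H-q_{1,\tau}H|\le\frac{2\osc H}{R-1}.
\end{equation}
The inequality holds because $\sum_{0<t<R}(-1)^tH(t)=\sum_{i=1}^{(R-1)/2}(H(2i)-H(2i-1))$ lies in $[0,\osc H]$. So for large $R$, an increasing function responds much more to the tilt $\tau$ than to the parity $\sigma$.

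A \emph{$(\sigma,\tau)$-batch} in a block is the occupancy vector of $N+T$ balls, where $T\sim q_{\sigma,\tau}$. We call $T$ its \emph{excess}. By Proposition~\ref{prop:batch}, every batch is NA and satisfies \eqref{eq:batch} with $p^2/4$ in place of $\beta^2$.

\paragraph{Marked batches.}
Part of a block can carry a little information about $\sigma$, so two disjoint parts could both learn something about it. We prevent this with one extra bit. For $z\in\F_2$, let $P_z$ be the law of the following pair $(\xi,Y)$. The \emph{mark} $\xi$ is a fair bit. Given $\xi$, the vector $Y$ is a $(z+\xi,\,(1-2\xi)p/5)$-batch.

\begin{lemma}\label{lem:mark}
Under $P_z$ the vector $(\xi,Y)$ is NA, and the law of $Y$ does not depend on $z$. Moreover, $P_{z+1}\le p^{-1}P_z$.
\end{lemma}

\begin{proof}
Put $\tau=p/5$. The excess $T$ has law $\frac12(q_{z,\tau}+q_{z+1,-\tau})$, which gives mass $p$ to each endpoint and is uniform in between. Hence the law of $Y$ does not depend on $z$. The last assertion follows from \eqref{eq:compare}.

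Let $f(\xi,Y)$ and $g(Y)$ be increasing and depend on disjoint sets of urns. Write $F_x(t)=\E[f\mid\xi=x,T=t]$ and $G(t)=\E[g\mid T=t]$. By \eqref{eq:batch},
\[
\E\Cov(f,g\mid\xi)\le-\frac{p^2}8\osc F_0\osc G.
\]
By \eqref{eq:effects} and $2/(R-1)\le\tau$, every increasing $H$ satisfies
\[
-3\tau\osc H\le\E[H(T)\mid\xi=1]-\E[H(T)\mid\xi=0]\le0.
\]
Apply this to $G$ and to $F_0$, and use $F_1\ge F_0$. When $\xi$ goes from $0$ to $1$, the conditional mean of $g$ changes by an amount in $[-3\tau\osc G,0]$, and that of $f$ changes by at least $-3\tau\osc F_0$. Therefore
\[
\Cov\bigl(\E[f\mid\xi],\E[g\mid\xi]\bigr)\le\frac{9\tau^2}4\osc F_0\osc G=\frac{9p^2}{100}\osc F_0\osc G.
\]
Since $9/100<1/8$, \eqref{eq:total} gives $\Cov(f,g)\le0$.
\end{proof}

\paragraph{Construction of the measures.}
Put $m=\lfloor n/(L+1)\rfloor$, and take $J_1,\ldots,J_M$, $\Ccal$ and $\Scal$ from Proposition~\ref{prop:code}. There are $m$ blocks, indexed by $b\in[m]$, each with $L$ urns and one mark. For $s\in\Scal$, let $\mu_s$ be the law of the vector $X$ generated as follows.
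\begin{enumerate}
\item Independently for each $a\in[M]$, draw a fair bit $y_a$ and, independently of it, a uniform element $\lambda_a\in J_a$. Given $\lambda_a$, throw independent batches into the blocks of $J_a$: a $(0,p/4)$-batch into block $\lambda_a$ and a $(0,0)$-batch into each of the others. Let $W_a$ be the resulting occupancy vector, which is zero outside these blocks.
\item Put $z=s+\sum_ay_a\one_{J_a}\in\F_2^m$. Given step 1, draw $(\xi_b,Y_b)\sim P_{z_b}$ independently for $b\in[m]$, and write $\xi=(\xi_b)$, $Y=(Y_b)$.
\item The vector $X$ consists of the $m$ marks and, for each urn, the indicator that it is occupied in $Y+\sum_aW_a$. Any remaining coordinates are set to $0$.
\end{enumerate}

\paragraph{Absorbing one switch.}
Let $f$ be a function of the marks and of the occupancy numbers of all urns. For $z\in\F_2^m$ and an occupancy vector $v$, define
\[
\bar f(z,v):=\E f(\xi,Y+v),\qquad\text{where }(\xi_b,Y_b)_{b\in[m]}\sim\bigotimes_bP_{z_b}.
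\]
The next lemma says that the negative covariance created by $\lambda_a$ outweighs the covariance created by $y_a$.

\begin{lemma}\label{lem:switch}
Let $f,g$ be increasing functions of disjoint sets of marks and urns. For all $a\in[M]$, all $z,z'\in\F_2^m$ and all occupancy vectors $v,v'$,
\[
\Cov\Bigl(\bar f(z+y_a\one_{J_a},\,v+W_a),\ \bar g(z'+y_a\one_{J_a},\,v'+W_a)\Bigr)\le0.
\]
\end{lemma}

\begin{proof}
We drop the index $a$, put $k=|J|\le w$, and call the two random variables $\varphi$ and $\psi$. For fixed $y$, they are increasing functions of $W$ that depend on disjoint sets of urns. Let $T=(T_b)_{b\in J}$ be the excesses of the batches forming $W$, and let $\Phi_y(t)=\E[\varphi\mid y,T=t]$. This function is increasing in $t$. Let $D_b\Phi_y(t)\ge0$ be the difference between its values with $t_b$ replaced by $R$ and by $0$. With $q^\circ=q_{0,0}^{\otimes J}$, define
\[
I_b(y)=q^\circ D_b\Phi_y,\qquad I(y)=\sum_{b\in J}I_b(y).
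\]
Define $K_b(y)$ and $K(y)$ in the same way from $\psi$.

\medskip\noindent\emph{Step 1: the covariance given $y$ and $\lambda$.}
Given $y$ and $\lambda$, the batches are independent. Fix $b\in J$ and apply \eqref{eq:total}, conditioning further on the batch in block $b$. The first term is nonpositive, because the remaining batches form an NA vector. The second term is a covariance of increasing functions of disjoint urns of one batch, so \eqref{eq:batch} applies to it. The oscillation associated with $\varphi$ is the mean of $D_b\Phi_y(T)$ given $\lambda$. At most one batch is tilted, so this mean is at least $I_b(y)/2$ by \eqref{eq:compare}. The same holds for $\psi$. We obtain $\Cov(\varphi,\psi\mid y,\lambda)\le-\frac{p^2}{16}I_b(y)K_b(y)$ for every $b\in J$. Averaging over $b$ gives
\begin{equation}\label{eq:step1}
\Cov(\varphi,\psi\mid y,\lambda)\le-\frac{p^2}{16k}\sum_{b\in J}I_b(y)K_b(y).
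\end{equation}

\medskip\noindent\emph{Step 2: the contribution of $\lambda$.}
By \eqref{eq:effects}, $\E[\varphi\mid y,\lambda]=q^\circ\Phi_y+\frac p4I_\lambda(y)$, and likewise for $\psi$. Given $y$, these two conditional means have covariance
\[
\frac{p^2}{16}\left(\frac1k\sum_{b\in J}I_b(y)K_b(y)-\frac{I(y)K(y)}{k^2}\right).
\]
The first part cancels against \eqref{eq:step1}, so $\Cov(\varphi,\psi\mid y)\le-p^2I(y)K(y)/(16w^2)$. Keeping only the term $y=0$, we get
\begin{equation}\label{eq:step2}
\E\Cov(\varphi,\psi\mid y)\le-\frac{p^2}{32w^2}\,I(0)K(0).
\end{equation}

\medskip\noindent\emph{Step 3: the contribution of $y$.}
We claim that
\begin{equation}\label{eq:step3}
\bigl|\E[\varphi\mid y=1]-\E[\varphi\mid y=0]\bigr|\le\frac{8p^{-w-1}}{R-1}\,I(0).
\end{equation}
Pass from $z$ to $z+\one_J$ by flipping one coordinate at a time, and consider the step that flips $z_b$. Let $\omega$ consist of the marked batches and the batches of $W$ in all blocks other than $b$. For $x\in\{0,1\}$ and $0\le t\le2R$, let $H_x(t)$ be the mean of $f$ in the following experiment: the mark of block $b$ is $x$, block $b$ receives $2N+t$ balls, the other blocks are given by $\omega$, and $v$ is added throughout. Each $H_x$ is increasing. Put
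\[
O(\omega)=\sum_{x\in\{0,1\}}\bigl(H_x(2R)-H_x(0)\bigr)\ge0.
\]
Given $\omega$ and $T_b$, the inequality in \eqref{eq:effects} shows that the flip changes the mean of $f$ by at most
\[
\frac12\sum_x\frac{2\bigl(H_x(T_b+R)-H_x(T_b)\bigr)}{R-1}\le\frac{O(\omega)}{R-1}.
\]
Let $\E^\circ$ denote expectation under the reference law in which $z$ is unflipped and $T\sim q^\circ$. By \eqref{eq:compare} and Lemma~\ref{lem:mark}, the law of $\omega$ in the present step is at most $2p^{-w}$ times its reference law. The step therefore changes the mean of $f$ by at most $2p^{-w}\E^\circ O(\omega)/(R-1)$.

On the other hand, let $T'$ be the excess of the marked batch in block $b$. The pair $(\xi_b,T')$ is independent of $\omega$, and takes each value in $\{0,1\}\times\{0,R\}$ with probability at least $p/4$. Hence
\[
I_b(0)=\E^\circ\bigl[H_{\xi_b}(T'+R)-H_{\xi_b}(T')\bigr]\ge\frac p4\,\E^\circ O(\omega).
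\]
Summing over $b\in J$ proves \eqref{eq:step3}. The same bound holds for $\psi$, with $K(0)$ in place of $I(0)$. By \eqref{eq:R},
\[
\Cov\bigl(\E[\varphi\mid y],\E[\psi\mid y]\bigr)\le\frac{16p^{-2w-2}}{(R-1)^2}\,I(0)K(0)\le\frac{p^2}{64w^2}\,I(0)K(0).
\]
Adding this to \eqref{eq:step2} proves the lemma.
\end{proof}

\paragraph{Every mixture is negatively associated.}
Run the construction with a random label $S\in\Scal$ of arbitrary law, independent of step 1. Each coordinate of $X$ is an increasing function of a single mark or urn, or is constant. So it suffices to show that $(\xi,Y+W)$ is NA, where now $W=\sum_aW_a$. Partition the marks and urns into two sets $A,B$, and let $f$ and $g$ be increasing functions of $A$ and of $B$ respectively.

Given $S$ and step 1, the vector $(\xi,Y)$ is a union of independent NA vectors, by Lemma~\ref{lem:mark}, and $W$ is fixed. Hence \eqref{eq:total} gives
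\begin{equation}\label{eq:reduce}
\Cov(f,g)\le\Cov\bigl(\bar f(z,W),\bar g(z,W)\bigr).
\end{equation}
Let $V$ be the set of blocks whose mark lies in $A$. By Proposition~\ref{prop:code}(a), after exchanging $A$ and $B$ if necessary, $V$ is free. The law of $Y_b$ under $P_{z_b}$ does not depend on $z_b$, so $\bar f(z,v)$ depends on $z$ only through its restriction to $V$.

Since $V$ is free, for each $s$ we can choose $y^*(s)\in\F_2^M$ such that $\tilde s:=s+\sum_ay_a^*(s)\one_{J_a}$ vanishes on $V$. Put $y'=y+y^*(S)$. This vector is uniform on $\F_2^M$ and independent of $(S,W_1,\ldots,W_M)$, and
\[
z=\tilde S+\sum_ay'_a\one_{J_a}.
\]
The variables $S$ and $\omega_a:=(y'_a,W_a)$, $a\in[M]$, are independent, and $\bar f(z,W)$ is a function of $\omega_1,\ldots,\omega_M$ alone.

Reveal $S,\omega_1,\ldots,\omega_M$ in this order, and let $\mathcal F_a$ be generated by $S,\omega_1,\ldots,\omega_a$. Abbreviate $\bar f=\bar f(z,W)$ and $\bar g=\bar g(z,W)$. Since $\E[\bar f\mid S]$ is constant, repeated use of \eqref{eq:total} gives
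\[
\Cov(\bar f,\bar g)=\sum_{a=1}^M\E\Cov\bigl(\E[\bar f\mid\mathcal F_a],\,\E[\bar g\mid\mathcal F_a]\ \big|\ \mathcal F_{a-1}\bigr).
\]
Given $\mathcal F_{a-1}$, the variable $\E[\bar f\mid\mathcal F_a]$ is an average of functions $\bar f(z^0+y'_a\one_{J_a},v^0+W_a)$ over pairs $(z^0,v^0)$, with weights that do not depend on $\omega_a$. The same is true of $\E[\bar g\mid\mathcal F_a]$. By bilinearity and Lemma~\ref{lem:switch}, every term of the sum is nonpositive. With \eqref{eq:reduce}, this proves (a).

\paragraph{The marginals agree.}
Fix a set of at most $m/3$ coordinates, and let $V$ be the set of blocks whose mark is among them. As above, the conditional law of these coordinates given step 1 depends only on $W$ and on the restriction of $z$ to $V$. The set $V$ is free, so this restriction is uniform on $\F_2^V$ and independent of $W$, whatever the value of $s$. This proves (b) for $\gamma n\le m/3$.

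\paragraph{The measures are far apart.}
For $x\in\{0,1\}^n$, let $\zeta_b(x)\in\F_2$ be the sum of the $L+1$ bits of block $b$, including its mark. Changing one bit of $x$ changes at most one entry of $\zeta(x)$. Define
\[
E_s=\bigl\{x:\dist(\zeta(x),s+\Ccal)\le m/10^4\bigr\}.
\]
By Proposition~\ref{prop:code}(b), $\dist(E_s,E_{s'})\ge8m/10^4$ for $s\ne s'$.

Call a $(\sigma,\tau)$-batch \emph{wrong} if its excess has parity different from $\sigma$. Suppose that block $b$ receives no wrong batch and that no two of its balls share an urn. Since $N$ is even, its number of occupied urns then has the parity of $z_b+\xi_b$, and so $\zeta_b(X)=z_b$. We count the blocks for which this may fail.

There are at most $(w+1)m=202m$ batches in all. Given the variables $y_a,\lambda_a,\xi_b$, they are wrong independently, each with probability at most $3p$. By Hoeffding's inequality, at most $808pm$ are wrong, except with probability $e^{-2p^2m}$.

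At most $202pm$ blocks receive more than $1/p$ batches. Each of the other blocks holds at most $(N+R)/p$ balls. Given all the excesses, two of its balls share an urn with probability at most $(N+R)^2/(p^2L)\le p$, independently across blocks. By Hoeffding's inequality again, this happens in at most $2pm$ of these blocks, except with probability $e^{-2p^2m}$.

Thus $\dist(\zeta(X),z)\le1012pm\le m/10^4$ with probability at least $1-2e^{-2p^2m}$. Since $z\in s+\Ccal$, we obtain $\mu_s(E_s)\ge1-2e^{-2p^2m}$. Finally, $m\ge n/(2L+2)$ for large $n$. So (b), (c) and the bound $|\Scal|\ge e^{\gamma n}$ all hold for a sufficiently small universal $\gamma>0$. \hfill$\blacksquare$

\section{Consequences for Lipschitz functions}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:any}]
Let $k=\lfloor\gamma n\rfloor$. Since $|\Scal|\ge e^{\gamma n}\ge k+1$, we can choose distinct labels $s_0,\ldots,s_k$. The function
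\[
h(x)=\min_{0\le j\le k}\bigl(j+\dist(x,E_{s_j})\bigr)
\]
is $1$-Lipschitz, and it equals $j$ on $E_{s_j}$ by Theorem~\ref{thm:main}(c). Draw $j\sim\nu$ and then $X\sim\mu_{s_j}$. The vector $X$ is NA by Theorem~\ref{thm:main}(a), and $h(X)=j$ with probability at least $1-e^{-\gamma n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:var}]
Take two labels $s\ne s'$, and let $\mu=\frac12(\mu_s+\mu_{s'})$, $E=E_s$ and $E'=E_{s'}$. Each of the disjoint sets $E,E'$ has measure at least $\frac12(1-e^{-\gamma n})$, so $1/3\le\mu(E)\le2/3$ for large $n$. Put $d(x)=\dist(x,E)$. This function vanishes on $E$ and is at least $\gamma n$ on $E'$. With $X'$ an independent copy of $X\sim\mu$,
\[
\Var d(X)=\tfrac12\E\bigl(d(X)-d(X')\bigr)^2\ge\mu(E)\mu(E')\gamma^2n^2\ge\gamma^2n^2/8.
\]
Part (a) follows, because $Z=n-2d(X)$.

For (b), the function $h(x)=\frac12(d(x)+\sum_ix_i)$ is increasing and $1$-Lipschitz. Negative association gives $\Var\sum_iX_i\le n/4$. Hence $\sqrt{\Var h(X)}\ge\frac12(\gamma n/\sqrt8-\sqrt n/2)$, which is at least $\gamma n/\sqrt{40}$ for large $n$.

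For (c), the chain cannot move from $E$ to $E'$ in one step. To leave $E$ it must visit the complement of $E\cup E'$, which has measure at most $e^{-\gamma n}$. The stationary chain does so within $t$ steps with probability at most $te^{-\gamma n}$. Conditioning on a start in $E$ multiplies this bound by at most $3$.
\end{proof}

\end{document}
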